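# Energy minima and bounded motions of $n$ bodies in $\mathbb R^{2n-2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albouy and Dullin proved that the energy of three bodies in $\mathbb R^4$ has a minimum at each angular momentum of rank 4. We prove this for $n$ bodies with arbitrary masses at each angular momentum of rank $2n-2$. The minimizers are rotating simplices and form a Lyapunov stable set, and we determine exactly which integral manifolds are compact. Each minimizer is individually stable in several regimes, including all angular momenta of maximal rank for distinct planets around a heavy sun. We also prove, for every $n$, Albouy and Dullin's uniqueness conjecture for angular momenta with equal eigenvalues. Below maximal rank there is no global minimum. Local minima then do not exist in rank at most 6, but can exist in every even rank from 10 on.

## 1. Known results and new results

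Let $N=n-1\ge1$. Label the masses so that $m_0\ge m_1\ge\dots\ge m_N>0$, and let $M$ be their sum. A *state* consists of distinct positions $q_p\in\mathbb R^d$ and velocities $\dot q_p$, with the centre of mass at rest at the origin. Writing $a\wedge b=ab^T-ba^T$, the energy and angular momentum are
$$H=\frac12\sum_p m_p|\dot q_p|^2-\sum_{p<p'}\frac{m_pm_{p'}}{|q_p-q_{p'}|},\qquad L=\sum_p m_p\,q_p\wedge\dot q_p .$$
The rank of $L$ is at most $2N$. When $d\ge 2N$, it equals $2N$ on an open dense set of states. For $L$ of rank $2N$, we write its nonzero eigenvalues as $\pm\mathrm i\mu_j$, with
$$0<\mu_1\le\dots\le\mu_N .$$

We use the following terms.

- $\mathcal M_L$ is the set of states with angular momentum $L$.
- A *class* is an orbit in $\mathcal M_L$ of the group of orthogonal maps preserving $L$. Classes are the points of the reduced phase space.
- A *relative equilibrium* is a state whose motion is $q_p(t)=e^{t\Omega}q_p(0)$, with $\Omega$ antisymmetric.
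- A compact set of states is *stable* if, for each neighbourhood $\mathcal U$ of it, all solutions starting close enough to it exist and stay in $\mathcal U$ for all $t\in\mathbb R$. The perturbations may change $H$ and $L$.

In particular, a stable class is a Lyapunov stable equilibrium of the reduced problem.

### Previous results

For $n=3$, $d=4$ and $\operatorname{rank}L=4$, Albouy and Dullin [2, 3] proved that $H$ attains its minimum on $\mathcal M_L$, that the energy levels slightly above the minimum are compact, and that the minimizing classes are Lyapunov stable. The paper [3] supplies the proof of attainment, which was missing from [2]. Dullin and Scheurle [5] found three families of local minima when $\mu_1/\mu_2$ is small.

For more bodies, [2] remarks without proof that the energy is bounded below for four bodies in $\mathbb R^6$ and five in $\mathbb R^8$. I know of no earlier proof of attainment or of Lyapunov stability for any $n\ge4$. In $\mathbb R^3$ there are no local minima when $n\ge3$; see Moeckel [8] and the introduction of [2].

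### New results

**Theorem 1.** *Let $n\ge2$, let the masses be arbitrary, and let $L$ be any antisymmetric matrix of rank $2n-2$.*

*(a) $H$ attains its minimum $E_0$ on $\mathcal M_L$. Every minimizer is a relative equilibrium whose configuration is a nondegenerate $(n-1)$-simplex.*

*(b) The set of minimizers is compact and stable. Hence a nonempty open set of states gives motions that are bounded, and bounded away from collisions, for all time.*

*(c) There is a number $E_\infty>E_0$, given by (5) below, such that $\mathcal M_L\cap\{H=h\}$ is nonempty and compact if and only if $E_0\le h<E_\infty$.*

Thus the analogue in $\mathbb R^{2n-2}$ of Herman's question [6], whether unbounded orbits are dense, has a negative answer for all $n$ and all masses. Part (c) is new also for $n=3$. There
$$E_\infty=-\frac{(m_0m_1)^3}{2(m_0+m_1)\mu_1^2},$$
the lowest of the six values at which [3] predicts that compactness may be lost.

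**Theorem 2.** *Let $\operatorname{rank}L=2n-2$. In each of the following cases the minimizers form finitely many classes, and each of these classes is stable.*

*(a) The masses are arbitrary and $\mu_1=\dots=\mu_N$. In this case $\mathcal M_L$ contains exactly one class of relative equilibria.*

*(b) The masses are arbitrary and, for each $1\le j<N$, either $\mu_j=\mu_{j+1}$ or*
$$(m_j/m_{j+1})^3(\mu_{j+1}/\mu_j)^2\ge n^{28n}.$$

*(c) $L$ is arbitrary, $m_1>\dots>m_N$, and $m_0$ exceeds a bound depending only on $m_1,\dots,m_N$.*

For $n=3$, part (a) proves Conjecture 1 of [2].

**Theorem 3.** *Consider angular momenta $L$ of rank $2s<2n-2$.*

*(a) $\inf_{\mathcal M_L}H=-\infty$.*

*(b) If $s\le3$, then $H$ has no local minimum on $\mathcal M_L$.*

*(c) If $s\ge5$, $n=s+2$ and $d\ge2s$, there are masses and an $L$ of rank $2s$ for which $H$ has a local minimizer on $\mathcal M_L$ whose class is stable.*

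So the rank hypothesis of Theorem 1 is sharp. Even so, seven bodies with suitable masses have a stable relative equilibrium in $\mathbb R^{10}$.

Two questions remain open here. For $n\ge4$ and parameters outside Theorem 2, I prove stability of the set of minimizers, but not that it consists of finitely many classes. Theorem 3 does not decide whether local minima exist for $s=4$.

### Method

We write the Newtonian potential as a lower envelope of harmonic potentials. This device is known in quantum mechanics as Hall's envelope theory, or the auxiliary field method, where it gives approximations and bounds (see [9]). In our problem it gives the exact minimum. The harmonic problem is solved by interlacing of symplectic eigenvalues, as in Bhatia and Jain [4]; see [10] for weighted trace problems of this type. The matrices $A$ and $B$ below are those of Albouy and Chenciner [1].

## 2. Notation and three lemmas

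Give $V=\{\xi\in\mathbb R^n:\sum m_p\xi_p=0\}$ the inner product $\sum m_p\xi_p\eta_p$, and identify it with $\mathbb R^N$ by an orthonormal basis. Each of the $d$ coordinates of the positions, or of the velocities, is an element of $V$. A state is therefore a $d\times2N$ matrix $Z=(X\ \ Y)$. Its kinetic energy is $\frac12|Y|^2$, where $|\cdot|$ is the Frobenius norm, and
$$L=XY^T-YX^T=ZJZ^T,\qquad J=\begin{pmatrix}0&I\\-I&0\end{pmatrix}.$$
Put $B=X^TX$ and $G=Z^TZ$. Two states of $\mathcal M_L$ are in the same class exactly when they have the same $G$.

For a pair $e=\{p,p'\}$ with $p<p'$, put $w_e=m_pm_{p'}$, and let $b_e\in V$ represent the functional $\xi\mapsto\xi_p-\xi_{p'}$. The mutual distances are $r_e=|Xb_e|$. They determine $B$ by polarization. Lagrange's identity reads
$$\sum_e w_eb_eb_e^T=MI. \tag{1}$$

For a family $k=(k_e)$ of nonnegative numbers, define
$$A(k)=\sum_e w_ek_eb_eb_e^T .$$
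Its eigenvalues are written $\omega_i(k)^2$, with $\omega_1(k)\ge\dots\ge\omega_N(k)\ge0$. The rank of $A(k)$ is $n$ minus the number of components of the graph $\{e:k_e>0\}$ on the $n$ bodies. With $k(Z)=(r_e^{-3})$, Newton's equations are $\ddot X=-XA(k(Z))$.

The arithmetic–geometric mean inequality gives $-1/r\le\frac12k_er^2-\frac32k_e^{1/3}$, with equality only when $k_e=r^{-3}$. Therefore
$$H(Z)\le\frac12|Y|^2+\frac12\operatorname{tr}\big(A(k)B\big)-\frac32\sum_e w_ek_e^{1/3}, \tag{2}$$
with equality if and only if $k=k(Z)$.

**Lemma 4 (Dirichlet's argument).** *A compact, relatively open subset $\mathcal K$ of a fibre $\{H=h,\ L=L_0\}$ is stable.*

*Proof.* Take any small open neighbourhood $\mathcal U$ of $\mathcal K$ whose closure is a compact set of states and whose boundary misses the fibre. The first integral $f=|H-h|+|L-L_0|$ has a positive minimum $c$ on $\partial\mathcal U$. A solution starting in $\mathcal U\cap\{f<c\}$ cannot leave $\mathcal U$, and so it exists for all time. ∎

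**Lemma 5.** *Let $\operatorname{rank}L=2N$. Let $A$ be a positive semidefinite matrix with eigenvalues $\omega_i^2$, where $\omega_1\ge\dots\ge\omega_N\ge0$. Then on $\mathcal M_L$,*
$$\frac12|Y|^2+\frac12\operatorname{tr}(AB)\ge\sum_i\mu_i\omega_i .$$
*If $A>0$, equality holds at a state for which $B$ has eigenvalues $\mu_i/\omega_i$.*

*Proof.* Let $v_i$ be a corresponding orthonormal eigenbasis of $A$, and put $a_i=|Xv_i|\,|Yv_i|$. The left side is at least $\sum\omega_ia_i$. By summation by parts, it suffices to show that $\sum_{i\le l}a_i\ge\sum_{i\le l}\mu_i$ for every $l$.

Since $L$ has rank $2N$, the matrix $Z$ is injective and $G>0$. The eigenvalues of $\mathrm iJG$ are the nonzero eigenvalues of $\mathrm iL$. Hence the Hermitian form $\mathrm iJ$ has eigenvalues $\pm1/\mu_i$ relative to $G$.

Restrict both forms to the complex span of the vectors $(v_i,0)$ and $(0,v_i)$, $i\le l$. In the same way, the relative eigenvalues become $\pm1/\nu_i$, where $0<\nu_1\le\dots\le\nu_l$ and $\pm\mathrm i\nu_i$ are the nonzero eigenvalues of
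$$L_l=\sum_{i\le l}Xv_i\wedge Yv_i .$$
The min-max principle gives $\nu_i\ge\mu_i$. The trace norm of $L_l$ equals $2\sum\nu_i$, and by the triangle inequality it is at most $2\sum_{i\le l}a_i$. This proves the inequality.

For equality, write $L=\sum\mu_if_i\wedge g_i$ with $f_1,g_1,\dots,f_N,g_N$ orthonormal, and take
$$X=\sum_i(\mu_i/\omega_i)^{1/2}f_iv_i^T,\qquad Y=\sum_i(\mu_i\omega_i)^{1/2}g_iv_i^T .$$
This $X$ is injective, so there is no collision. ∎

**Lemma 6.** *Let $Z$ be a local minimizer of $H$ on $\mathcal M_L$, with $L$ of any rank. Let $v_i$ be an orthonormal eigenbasis of $A=A(k(Z))>0$, with eigenvalues $\omega_i^2$. Then the $2N$ vectors*
$$x_i=Xv_i,\qquad y_i=Yv_i/\omega_i$$
*are mutually orthogonal, and $|x_i|^2=|y_i|^2=:\Theta_i$. Consequently:*

- *$Z$ is a relative equilibrium.*
- *The nonzero eigenvalues of $L$ are $\pm\mathrm i\omega_i\Theta_i$ for $\Theta_i>0$, and $\operatorname{rank}L=2\operatorname{rank}X$.*
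- *$G=\operatorname{diag}(B,AB)$, so $G$ is determined by the mutual distances.*

*Proof.* Define $Z_\varphi$ by replacing each pair $(x_i,y_i)$ with
$$x_i(\varphi)=x_i\cos\varphi_i+y_i\sin\varphi_i,\qquad y_i(\varphi)=-x_i\sin\varphi_i+y_i\cos\varphi_i .$$
This preserves $L=\sum\omega_i\,x_i\wedge y_i$. It also preserves
$$|Y|^2+\operatorname{tr}(AB)=\sum\omega_i^2(|x_i|^2+|y_i|^2).$$
So (2), with $k=k(Z)$, gives $H(Z_\varphi)\le H(Z)$ for small $\varphi$. Local minimality forces equality, and hence $k(Z_\varphi)=k(Z)$.

It follows that $B$ is unchanged, so all products $x_i(\varphi)\cdot x_j(\varphi)$ are constant near $\varphi=0$. Comparing coefficients of these trigonometric polynomials gives the orthogonality and the equality of lengths.

Define an antisymmetric $\Omega$ by $\Omega x_i=\omega_iy_i$ and $\Omega y_i=-\omega_ix_i$, with $\Omega=0$ on the orthogonal complement of these vectors. Then $Y=\Omega X$ and $\Omega^2X=-XA$, so $e^{t\Omega}X$ solves Newton's equations. The other two assertions follow directly from the orthogonality. ∎

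## 3. Proof of Theorem 1

On the closed orthant $\{k_e\ge0\}$ define the continuous function
$$\Phi(k)=\sum_i\mu_i\,\omega_i(k)-\frac32\sum_e w_ek_e^{1/3}.$$
When all $k_e$ are positive, let $Z_k\in\mathcal M_L$ be the equality state of Lemma 5 for $A(k)$. Lemma 5 and (2) give
$$\Phi(k(Z))\le H(Z)\quad(Z\in\mathcal M_L),\qquad H(Z_k)\le\Phi(k). \tag{3}$$
Since $\omega_1(k)^2\ge w_e|b_e|^2k_e$ for each $e$, we have $\Phi(k)\to+\infty$ as $|k|\to\infty$.

Suppose that $k$ has zero entries, and let $k^\delta$ be obtained by replacing them with $\delta>0$. By (1), $A(k^\delta)\le A(k)+M\delta I$, so $\omega_i(k^\delta)\le\omega_i(k)+(M\delta)^{1/2}$. For small $\delta$ this gives
$$\Phi(k^\delta)-\Phi(k)\le(M\delta)^{1/2}\sum_i\mu_i-\frac32\,\delta^{1/3}\min_e w_e<0. \tag{4}$$
Hence $\Phi$ attains its minimum, and does so only at points with all entries positive. Define
$$E_0=\min\Phi,\qquad E_\infty=\min\{\Phi(k):\text{the graph }\{e:k_e>0\}\text{ is disconnected}\}. \tag{5}$$
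The second minimum is over the closed set $\{\det A(k)=0\}$, so it is attained. By (4), $E_0<E_\infty$.

**(a)** By (3), $H\ge E_0$ on $\mathcal M_L$, with equality at $Z_k$ whenever $k$ minimizes $\Phi$. By Lemma 6, every minimizer is a relative equilibrium with $\operatorname{rank}X=N$.

**(c)** Replacing $Y$ by $Y+\lambda X$ preserves $X$ and $L$, and makes $H$ tend to $+\infty$ with $\lambda$. We can therefore raise the energy of a state to any larger value without changing its configuration. In particular, every level $h\ge E_0$ is nonempty.

Let $h<E_\infty$, and take a sequence in $\mathcal M_L$ with $H=h$. By (3), a subsequence of $k(Z)$ converges to some $k^*$ with $\Phi(k^*)\le h$. Along this subsequence the distances are bounded below. The graph of $k^*$ is connected, so by the triangle inequality they are also bounded above. The kinetic energy is then bounded, and a further subsequence converges to a state. So the level is compact.

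Let $h\ge E_\infty$, and let $k$ realize $E_\infty$. By (3) and (4), $H(Z_{k^\delta})<E_\infty$ for small $\delta$. The matrix $B$ of this state has the eigenvalue $\mu_N/\omega_N(k^\delta)$, which tends to infinity as $\delta\to0$. Raising the energy of these states to $h$ shows that the level is unbounded.

**(b)** The set of minimizers is the whole fibre over $(E_0,L)$. It is compact by (c), and stable by Lemma 4. ∎

For $n=3$, a disconnected graph has at most one edge $e=\{p,p'\}$. Then
$$\Phi=\mu_1\sqrt{(m_p+m_{p'})k_e}-\tfrac32w_ek_e^{1/3},$$
and minimizing gives the value of $E_\infty$ stated in Section 1.

**Normal form of a minimizer.** Let $Z$ be a minimizer. By (3), $k(Z)$ minimizes $\Phi$ and equality holds in Lemma 5. In the notation of Lemma 6, this says
$$\sum\omega_i(\omega_i\Theta_i)=\sum\omega_i\mu_i .$$
The numbers $\omega_i\Theta_i$ are a permutation of the $\mu_i$. By the equality case of the rearrangement inequality, we can permute the $v_i$ within eigenspaces of $A$ so that
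$$\mu_i=\omega_i\Theta_i,\qquad\omega_1\ge\dots\ge\omega_N,\qquad\Theta_1\le\dots\le\Theta_N . \tag{6}$$
We use this numbering in Sections 4–6, and put $T_i=\mu_i\omega_i$.

## 4. Convexity, uniqueness and a stability criterion

The potential energy is a strictly convex function of $C=B^{-1}$. The next lemma is a quantitative form of this fact.

**Lemma 7.** *Take finitely many nonzero vectors $b_\alpha$ and weights $w_\alpha>0$. For positive definite $C$, let*
$$W(C)=\sum_\alpha w_\alpha(b_\alpha^TC^{-1}b_\alpha)^{-1/2}.$$
*Fix $B>0$, and put*
$$r_\alpha^2=b_\alpha^TBb_\alpha,\qquad A=\sum w_\alpha r_\alpha^{-3}b_\alpha b_\alpha^T,\qquad D=B^{1/2}AB^{1/2}.$$
*Then for $C=B^{-1/2}(I+S)B^{-1/2}$, with $S$ small and symmetric,*
$$-W(C)=-W(B^{-1})-\tfrac12\operatorname{tr}(DS)+\mathcal Q(S)+O(|S|^3),$$
*where the quadratic form $\mathcal Q$ satisfies $\mathcal Q(S)\ge\frac18\operatorname{tr}(DS^2)$.*

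*Proof.* The unit vectors $u_\alpha=B^{1/2}b_\alpha/r_\alpha$ satisfy $\sum(w_\alpha/r_\alpha)u_\alpha u_\alpha^T=D$. Also
$$b_\alpha^TC^{-1}b_\alpha=r_\alpha^2\big(1-u_\alpha^TSu_\alpha+|Su_\alpha|^2+O(|S|^3)\big).$$
Taking the power $-1/2$ gives the expansion, with
$$\mathcal Q(S)=\sum_\alpha\frac{w_\alpha}{r_\alpha}\Big(\frac12|Su_\alpha|^2-\frac38(u_\alpha^TSu_\alpha)^2\Big).$$
The bound follows from $(u_\alpha^TSu_\alpha)^2\le|Su_\alpha|^2$. ∎

In the rest of this section $W$ is formed from the $b_e$ and $w_e$, so that $H=\frac12|Y|^2-W(B^{-1})$.

**Proof of Theorem 2(a).** Let all $\mu_i$ equal $\mu$, and let $Z\in\mathcal M_L$ be any relative equilibrium. Put $A=A(k(Z))$. From $Y=\Omega X$ and $\Omega^2X=-XA$ we get
$$G=\begin{pmatrix}B&R\\-R&BA\end{pmatrix},\qquad R=X^T\Omega X .$$
Since $L^3=-\mu^2L$ and $Z$ is injective, $GJG=\mu^2J$. The first block row of this identity is
$$RB+BR=0,\qquad B^2A-R^2=\mu^2I .$$
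As $B>0$, the first equation gives $R=0$. The second then gives $A=\mu^2B^{-2}$, so $G=\operatorname{diag}(B,\mu^2B^{-1})$.

By Lemma 7, the equation $A=\mu^2B^{-2}$ says that $B^{-1}$ is a critical point of
$$C\longmapsto\tfrac12\mu^2\operatorname{tr}C-W(C).$$
By the same lemma, this function has positive definite Hessian everywhere on the convex cone $C>0$. It therefore has at most one critical point, so $G$ is unique. Existence and stability follow from Theorem 1. ∎

**Lemma 8.** *Suppose that every minimizer on $\mathcal M_L$ satisfies*
$$\frac{\omega_i}{\omega_j}-\frac{\omega_j}{\omega_i}>3\Big(\frac{\mu_j}{\mu_i}-\frac{\mu_i}{\mu_j}\Big)\qquad\text{whenever }\mu_i<\mu_j. \tag{7}$$
*Then the minimizers form finitely many classes, each stable. For a given pair with $\mu_i<\mu_j$, inequality (7) holds if $T_i\ge3T_j$, and also if $\omega_i\mu_i^3\ge\omega_j\mu_j^3$.*

*Proof.* Put $F(C,Q)=\frac12\operatorname{tr}(QC)-W(C)$. To a minimizer associate $C=B^{-1}$ and $Q=AB^2$. These depend continuously on the state. By (6), $Q$ is symmetric with eigenvalues $\mu_i^2$, and $F(C,Q)=E_0$.

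Fix a minimizer and work in its basis $v_i$. Then $B=\operatorname{diag}(\Theta_i)$, $Q=\operatorname{diag}(\mu_i^2)$ and $D=\operatorname{diag}(T_i)$. The matrices of a nearby minimizer can be written
$$C'=B^{-1/2}(I+S)B^{-1/2},\qquad Q'=e^{\Gamma}Qe^{-\Gamma},$$
where $S$ is small and symmetric, $\Gamma$ is small and antisymmetric, and $\Gamma_{ij}=0$ when $\mu_i=\mu_j$.

Put $\Delta_{ij}=\mu_j^2-\mu_i^2$. Then
$$[\Gamma,Q]_{ij}=\Delta_{ij}\Gamma_{ij},\qquad\tfrac12[\Gamma,[\Gamma,Q]]_{ii}=\sum_j\Delta_{ij}\Gamma_{ij}^2 .$$
By Lemma 7, $F(C',Q')-E_0$ has no linear term in $(S,\Gamma)$, and its quadratic term is at least
$$\sum_i\frac{T_i}8S_{ii}^2+\sum_{i<j}\left[\frac{T_i+T_j}8S_{ij}^2+\frac{\Delta_{ij}}{\sqrt{\Theta_i\Theta_j}}S_{ij}\Gamma_{ij}+\frac{\Delta_{ij}(\Theta_j-\Theta_i)}{2\Theta_i\Theta_j}\Gamma_{ij}^2\right].$$
When $\Delta_{ij}>0$, the bracket is positive definite exactly when $(T_i+T_j)(\Theta_j-\Theta_i)>4\Delta_{ij}$. This is (7), because
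$$(T_i+T_j)(\Theta_j-\Theta_i)=\Delta_{ij}+\mu_i\mu_j\Big(\frac{\omega_i}{\omega_j}-\frac{\omega_j}{\omega_i}\Big).$$

So all sufficiently close minimizers have $S=0$. By Lemma 6 they lie in the same class. Each minimizing class is thus open in the compact set of minimizers. There are finitely many such classes, and Lemma 4 applies to each.

Finally, put $x=\mu_j/\mu_i>1$. The two sufficient conditions say $\omega_i/\omega_j\ge3x$ and $\omega_i/\omega_j\ge x^3$, respectively. Both $3x-(3x)^{-1}$ and $x^3-x^{-3}$ exceed $3(x-x^{-1})$. ∎

## 5. The frequencies of a minimizer

The next estimate says that the $j$-th frequency is comparable to the Kepler frequency of a mass $m_j$ with angular momentum $\mu_j$ around a mass $M$. The constants depend only on $n$.

**Proposition 9.** *For all masses, all $L$ of rank $2N$ and every minimizer,*
$$n^{-14N}\le\theta_j:=\frac{\omega_j\mu_j^3}{M^2m_j^3}\le n^{14N}\qquad(1\le j\le N).$$

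*Proof.* Build a spanning tree by Kruskal's rule. Given the forest $\mathcal F_{j-1}=\{e_1,\dots,e_{j-1}\}$ on the $n$ bodies, let $\mathcal C_j$ be the set of pairs joining different components of it. Choose a shortest pair $e_j\in\mathcal C_j$, and call its length $\ell_j$. We prove three inequalities:
$$\omega_j^2\le M\ell_j^{-3}, \tag{8}$$
$$\prod_{j\le l}\Theta_j\le\prod_{j\le l}m_j\ell_j^2\qquad(1\le l\le N), \tag{9}$$
$$\ell_j\le n^7\,\frac{\mu_j^2}{Mm_j^2}. \tag{10}$$

*Proof of (8).* The elements of $V$ that are constant on each component of $\mathcal F_{j-1}$ form a subspace of codimension $j-1$. On it, (1) gives $\langle A\xi,\xi\rangle\le M\ell_j^{-3}|\xi|^2$. The min-max principle gives (8).

*Proof of (9).* Compress $B$ to the span of $b_{e_1},\dots,b_{e_l}$. Interlacing and Hadamard's inequality give
$$\prod_{j\le l}\Theta_j\le\frac{\det\operatorname{Gram}(Xb_{e_1},\dots,Xb_{e_l})}{\det\operatorname{Gram}(b_{e_1},\dots,b_{e_l})}\le\frac{\prod_{j\le l}\ell_j^2}{\det\operatorname{Gram}(b_{e_1},\dots,b_{e_l})}.$$
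The matrix in the denominator is $\partial^T\operatorname{diag}(1/m_p)\,\partial$, where $\partial$ is the $n\times l$ signed incidence matrix of $\mathcal F_l$. Expand its determinant by Cauchy–Binet; all terms are nonnegative.

Deleting the row of the lowest-numbered body in each component leaves a minor of $\partial$ equal to $\pm1$. The remaining $l$ bodies do not include body $0$, so the product of their masses is at most $m_1\cdots m_l$. The denominator is therefore at least $1/(m_1\cdots m_l)$, which proves (9).

*Proof of (10).* Let $e^*\in\mathcal C_j$ have the largest weight, and call that weight $w$. The component of body $0$ in $\mathcal F_{j-1}$ has at most $j$ bodies, so it misses one of the bodies $1,\dots,j$. Hence $w\ge m_0m_j\ge Mm_j/n$.

Starting from $k=k(Z)$, define $k'$ by setting $k'_{e^*}=\delta$, setting the other entries in $\mathcal C_j$ to zero, and keeping the rest. Then $A(k')$ has rank $j$, and $A(k')\le A(k)+M\delta I$. Since $k$ minimizes $\Phi$,
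$$0\le\Phi(k')-\Phi(k)\le n\mu_j(M\delta)^{1/2}-\frac32w\delta^{1/3}+\frac32\cdot\frac{n^2}2\cdot\frac w{\ell_j}.$$
Choose $\delta^{1/6}=w/(n\mu_j\sqrt M)$. The first two terms on the right then add up to $-w^3/(2n^2\mu_j^2M)$. So $\ell_j\le\frac32n^4M\mu_j^2/w^2$, which implies (10).

*Conclusion.* Put $z_j=\Theta_j/(m_j\ell_j^2)$. By (6), (8) and (10),
$$\theta_j=\frac{\omega_j^4\Theta_j^3}{M^2m_j^3}\le z_j^3,\qquad\theta_j=\frac{\mu_j^4}{\Theta_jM^2m_j^3}\ge\frac{n^{-14}}{z_j}.$$
By (9), $z_1\cdots z_l\le1$. Hence $n^{-14l}\le\theta_1\cdots\theta_l\le1$ for every $l$. Dividing consecutive products proves the proposition. ∎

**Proof of Theorem 2(b).** We have $T_j=\theta_jM^2m_j^3/\mu_j^2$, and the sequence $m_j^3/\mu_j^2$ is nonincreasing. If $\mu_i<\mu_j$, the hypothesis says that this sequence drops by a factor of at least $n^{28n}$ at some step between $i$ and $j$. So $T_i/T_j\ge n^{28n-28N}>3$, and Lemma 8 applies. ∎

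## 6. Planetary systems: proof of Theorem 2(c)

Fix $m_1>\dots>m_N$. By Lemma 8, it suffices to prove (7) for all $L$ and all minimizers once $m_0$ is large. Suppose instead that there is a sequence of data with $m_0\to\infty$, and of minimizers $Z$, for which (7) fails at a fixed pair $i<j$ with $\mu_i<\mu_j$.

All asymptotic notation refers to this sequence, and $a\asymp b$ means that $a/b$ and $b/a$ are bounded. Proposition 9 gives, for every index $a$,
$$\omega_a\asymp M^2\mu_a^{-3},\qquad\Theta_a\asymp M^{-2}\mu_a^4,\qquad T_a\asymp M^2\mu_a^{-2}. \tag{11}$$

Put $k=k(Z)$. Arrange the sun–planet entries $k_{0p}$ in decreasing order as $\kappa_a=k_{0\sigma(a)}$. After passing to a subsequence, the permutation $\sigma$ is fixed and all ratios $\mu_a/\mu_i$ converge in $[0,\infty]$. Let $\mathcal I=\{a:\mu_a\asymp\mu_i\}$, an interval of indices. The failure of (7) implies $T_i<3T_j$, so $j\in\mathcal I$.

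**Step 1: the frequencies are asymptotically Keplerian.** Suppose $k'_e\asymp k_e$ for all $e$, and let $\kappa'_a$ be the entries $k'_{0p}$ in decreasing order. We claim that
$$\omega_a(k')^2=(1+o(1))\,m_0\kappa'_a . \tag{12}$$

For $\xi\in V$, put $\eta_p=\sqrt{m_p}\,(\xi_p-\xi_0)$ for $1\le p\le N$. Then
$$\sum\eta_p^2\ge|\xi|^2,\qquad\langle A(k')\xi,\xi\rangle\ge m_0\sum k'_{0p}\eta_p^2 .$$
By min-max, $\omega_a(k')^2\ge m_0\kappa'_a$ for every $a$. So it suffices to prove that $\det A(k')=(1+o(1))\prod_a m_0\kappa'_a$.

Cauchy–Binet gives the matrix-tree formula
$$\det A(k)=\frac M{m_0m_1\cdots m_N}\sum_{\mathcal T}\prod_{e\in\mathcal T}w_ek_e,$$
where the sum is over spanning trees. The star centred at body $0$ contributes $(M/m_0)\prod_a m_0\kappa_a$.

Any other tree has at most $N-1$ edges at body $0$. It has at least $N-a+1$ edges in $\mathcal C_a$, so its $a$-th shortest edge has length at least $\ell_a$. It therefore contributes $O(M^{N-1}\prod\ell_a^{-3})$. On the other hand, (11) and (9) give
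$$\det A(k)\asymp M^N\prod_a\Theta_a^{-3/2}\ge M^N\prod_a m_a^{-3/2}\ell_a^{-3}.$$
So the other trees are negligible compared with the star. This remains true when the entries of $k$ are changed by bounded factors, which proves (12).

**Step 2: a competitor.** Let $\sigma':\mathcal I\to\sigma(\mathcal I)$ list the planets of $\sigma(\mathcal I)$ in order of decreasing mass. Define $k'$ by
$$(m_0k'_{0\sigma'(a)})^{1/2}=m_0^2m_{\sigma'(a)}^3/\mu_a^3\qquad(a\in\mathcal I),$$
keeping all other entries of $k$. By (11), and (12) applied to $k$, we have $k'_e\asymp k_e$. Eventually $\kappa'_a=k'_{0\sigma'(a)}$ for $a\in\mathcal I$.

The terms $\mu_a\omega_a$ of $\Phi$ with $a\notin\mathcal I$ change by $o(T_i)$:

- If $a>\max\mathcal I$, both the old and the new value are $O(T_a)=o(T_i)$.
- If $a<\min\mathcal I$, we use $\|A(k')-A(k)\|=O(\omega_i^2)$. The change is then $O(\mu_a\omega_i^2/\omega_a)=O(T_i\Theta_a/\Theta_i)=o(T_i)$.

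Define $\lambda_a>0$ by $(m_0\kappa_a)^{1/2}=\lambda_a^3m_0^2m_{\sigma(a)}^3/\mu_a^3$. Using (12) and the identity $\lambda^3-\frac32\lambda^2+\frac12=(\lambda-1)^2(\lambda+\frac12)$, we obtain
$$0\ge\Phi(k)-\Phi(k')=\sum_{a\in\mathcal I}\frac{m_0^2m_{\sigma(a)}^3}{\mu_a^2}(\lambda_a-1)^2\Big(\lambda_a+\frac12\Big)+\sum_{a\in\mathcal I}\frac{m_0^2\big(m_{\sigma'(a)}^3-m_{\sigma(a)}^3\big)}{2\mu_a^2}+o(T_i).$$
Both sums are nonnegative, the second by the rearrangement inequality. So both are $o(m_0^2/\mu_i^2)$.

**Step 3: the contradiction.** The first sum gives $\lambda_a\to1$ for $a\in\mathcal I$. Hence
$$\frac{\omega_i\mu_i^3}{\omega_j\mu_j^3}\longrightarrow\Big(\frac{m_{\sigma(i)}}{m_{\sigma(j)}}\Big)^3. \tag{13}$$

Suppose $m_{\sigma(i)}<m_{\sigma(j)}$. Comparing with the arrangement that exchanges these two planets shows that the second sum is at least
$$\tfrac12m_0^2\big(m_{\sigma(j)}^3-m_{\sigma(i)}^3\big)\big(\mu_i^{-2}-\mu_j^{-2}\big).$$
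This forces $\mu_j/\mu_i\to1$, and then (13) contradicts $\omega_i\ge\omega_j$.

Since the planetary masses are distinct, we conclude that $m_{\sigma(i)}>m_{\sigma(j)}$. By (13), eventually $\omega_i\mu_i^3>\omega_j\mu_j^3$. By Lemma 8 this implies (7) for the pair $i,j$, a contradiction. ∎

## 7. Lower rank: proof of Theorem 3

**(a)** If $s=0$, take $Y=0$ and let two bodies approach each other. Otherwise write $L=\sum_{i\le s}\nu_if_i\wedge g_i$, with the $f_i,g_i$ orthonormal, and fix a pair $e$.

No other $b_{e'}$ is parallel to $b_e$, and $s\le N-1$. So there are orthonormal vectors $v_1,\dots,v_s\in b_e^\perp$ with $\langle v_1,b_{e'}\rangle\ne0$ for all $e'\ne e$. For small $\tau>0$, the state
$$X=\sum_{i\le s}f_iv_i^T+\tau f_1b_e^T,\qquad Y=\sum_{i\le s}\nu_ig_iv_i^T$$
lies in $\mathcal M_L$. As $\tau\to0$, the kinetic energy is constant and $r_e\to0$. So $H\to-\infty$.

**(b)** Suppose $Z$ is a local minimizer. By Lemma 6, exactly $s$ of the $\Theta_i$ are positive, and $s\ge1$ because $X\ne0$. Renumber so that these come first. Then
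$$X=\sum_{i\le s}f_ia_i^T,\qquad Y=\sum_{i\le s}\omega_i\Theta_i\,\frac{g_ia_i^T}{|a_i|^2},\qquad a_i=\sqrt{\Theta_i}\,v_i,$$
with the $f_i,g_i$ orthonormal. Put $v=v_{s+1}$.

For one index $i\le s$, replace $a_i$ by $a_i+\tau v$ in both $X$ and $Y$, keeping the coefficients $\omega_i\Theta_i$. The vectors $a_1,\dots,a_s$ stay mutually orthogonal, so $L$ is unchanged. With $u_e=Xb_e/r_e$, we find
$$\frac{d^2H}{d\tau^2}\Big|_{\tau=0}=-\omega_i^2+\sum_e\frac{w_e}{r_e^3}\langle v,b_e\rangle^2\big(1-3(f_i\cdot u_e)^2\big).$$
Each $u_e$ is a unit vector in the span of $f_1,\dots,f_s$. The sum of these second derivatives over $i\le s$ is therefore
$$(s-3)\langle Av,v\rangle-\sum_{i\le s}\omega_i^2 .$$
This is negative when $s\le3$, contradicting local minimality.

**(c)** We put $s+1$ unit masses at the vertices of a regular simplex and a small mass $\varepsilon$ at its centre.

*Coordinates.* Let $(X',Y')$ be the state of the unit masses relative to their own centre of mass, and let $L'$ be its angular momentum. Their positions relative to that centre are $q_p=X'c_p$, for fixed vectors $c_p\in\mathbb R^s$ satisfying
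$$\sum c_p=0,\qquad\sum c_pc_p^T=I,\qquad|c_p|^2=\frac s{s+1}.$$
Let $x$ and $y$ be the position and velocity of the small mass relative to the same centre. Its reduced mass is $\varepsilon'=\varepsilon(s+1)/(s+1+\varepsilon)<\varepsilon$.

Put $C=(X'^TX')^{-1}$. Form $W$ as in Lemma 7 from the vectors $b_e$ of the unit masses, with weight $1$, and the vectors $c_p$, with weight $\varepsilon$. Then $L=L'+\varepsilon'x\wedge y$ and
$$H=\frac12|Y'|^2+\frac{\varepsilon'}2|y|^2-W(C)+\varepsilon\sum_p\Big(\frac1{|q_p|}-\frac1{|q_p-x|}\Big).$$

Set
$$\Theta=\frac{s+1}s,\qquad\omega^2=(s+1)(2\Theta)^{-3/2}+\varepsilon,\qquad\mu=\omega\Theta .$$
Choose orthonormal vectors $f_1,g_1,\dots,f_s,g_s$ in $\mathbb R^d$ and an orthonormal basis $v_i$ of $\mathbb R^s$. Define $Z_0$ by
$$X'=\sqrt\Theta\sum f_iv_i^T,\qquad Y'=\omega\sqrt\Theta\sum g_iv_i^T,\qquad x=y=0 .$$
Its angular momentum is $L=\mu\sum f_i\wedge g_i$. At $Z_0$ we have $|q_p|=1$, the edges have length $\sqrt{2\Theta}$, and the matrices of Lemma 7 are $A=\omega^2I$ and $D=\omega^2\Theta I$.

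Consider a nearby state in $\mathcal M_L$, and write $C=\Theta^{-1}(I+S)$.

*Kinetic energy.* The matrix $L'$ has rank $2s$. Let $\pm\mathrm i\nu_i$ be its nonzero eigenvalues. Mirsky's inequality [7] says that the $\ell^1$ distance between the ordered singular values of two matrices is at most the trace norm of their difference. It gives
$$\sum_i|\nu_i-\mu|\le\varepsilon'|x||y| .$$
Apply Lemma 5 to the unit masses, with the matrix $\mu^2C^2$ in place of $A$. With $\gamma=\mu\|C\|=\omega+O(|S|)$, where $\|\cdot\|$ is the operator norm, we get
$$\frac12|Y'|^2\ge\frac{\mu^2}2\operatorname{tr}C-\varepsilon'\gamma|x||y| .$$

*Potential energy.* By Lemma 7,
$$\frac{\mu^2}2\operatorname{tr}C-W(C)\ge H(Z_0)+\frac{\omega^2\Theta}8|S|^2+O(|S|^3).$$
Since $\sum q_p=0$ and $|q_p|=1+O(|S|)$, we have $\big|\sum q_p/|q_p|^3\big|\le c|S|$, with $c$ depending only on $s$. Also $\sum(q_p\cdot x)^2\le(\Theta+O(|S|))|x|^2$. Taylor expansion in $x$ therefore gives
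$$\sum_p\Big(\frac1{|q_p|}-\frac1{|q_p-x|}\Big)\ge-c|S||x|+\frac{s+1-3\Theta}2|x|^2+O\big((|S|+|x|)^3\big).$$

*Conclusion.* Add these estimates, complete the square in $|y|$, and use $\varepsilon'<\varepsilon$:
$$H-H(Z_0)\ge\frac{\omega^2\Theta}8|S|^2-c\varepsilon|S||x|+\frac{\varepsilon\beta}2|x|^2+\frac{\varepsilon'}2\big(|y|-\gamma|x|\big)^2+O\big((|S|+|x|)^3\big),$$
where
$$\beta=s+1-3\Theta-\omega^2=(s+1)\Big(1-\frac3s-(2\Theta)^{-3/2}\Big)-\varepsilon .$$
For $s\ge5$ we have $1-3/s\ge2/5>2^{-3/2}>(2\Theta)^{-3/2}$. So both $\beta$ and $\omega$ have positive limits as $\varepsilon\to0$. For a fixed, sufficiently small $\varepsilon$, the first three terms form a positive definite quadratic form in $(|S|,|x|)$. Hence $Z_0$ is a local minimizer.

Any sufficiently close state of $\mathcal M_L$ with the same energy is also a local minimizer. It has $S=0$ and $x=0$, and so it has the same mutual distances as $Z_0$. By Lemma 6 it lies in the class of $Z_0$. This class is therefore compact and relatively open in its fibre, and it is stable by Lemma 4. ∎
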